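\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the invariant subspace theorem for the direct sum of forward and backward shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $S_E$ for the shift on the vector-valued Hardy space $H^2_E$. Gu and Luo described each invariant subspace of $S_E\oplus S_F^*$ by two objects: a mixed Toeplitz and Hankel operator with a partial isometry-valued symbol, and a right extremal inner function. We give a short proof of their theorem for arbitrary separable $E$ and $F$. It rests on one Wold decomposition and on the fact that a nonzero $H^2$ function cannot vanish on an arc. The proof shows that the inner function can always be taken to be the identity. Thus every invariant subspace is the kernel of one mixed operator and the closure of the range of another, which answers two questions of Gu and Luo.
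\end{abstract}

\section{Introduction}

Let $E$ and $F$ be separable complex Hilbert spaces, of finite or infinite dimension. We write $L^2_E$ for the space of square integrable $E$-valued functions on the unit circle $\mathbb{T}$, $H^2_E$ for its Hardy subspace, and $\overline{zH^2_E}$ for $L^2_E\ominus H^2_E$. Multiplication by $z$ is denoted by $B_E$ on $L^2_E$ and by $S_E$ on $H^2_E$. The space $L^\infty_{B(E,F)}$ consists of the essentially bounded, strongly measurable functions $\Phi$ whose values are operators from $E$ to $F$. Such a function is analytic, $\Phi\in H^\infty_{B(E,F)}$, if $\Phi e\in H^2_F$ for all $e\in E$.

For any coefficient space, $P$ is the orthogonal projection of $L^2$ onto $H^2$, and $Jf(z)=\overline{z}f(\overline{z})$. The operator $J$ is a self-adjoint unitary which exchanges $H^2_E$ and $\overline{zH^2_E}$. The Toeplitz and Hankel operators with symbol $\Phi\in L^\infty_{B(E,F)}$ are
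\[
T_\Phi h=P[\Phi h],\qquad H_\Phi h=PJ[\Phi h],\qquad h\in H^2_E .
\]

Our subject is the operator
\[
X=S_E\oplus S_F^*\quad\text{on}\quad H^2_{E\oplus F}=H^2_E\oplus H^2_F .
\]
For $\dim E=\dim F=1$, C\^amara and Ross \cite{CRoss} asked for its invariant subspaces, and Timotin \cite{Timotin} found them by means of the Sz.-Nagy--Foias model theory \cite{NFBK}. The general case is due to Gu and Luo \cite{GuLuo}. Their theorem was recently applied to the cubic matrix Szeg\H{o} equation by Gu, Li and Ma \cite{GuLiMa}.

We use the terminology of \cite{GuLuo}. A function $\Theta\in H^\infty_{B(E_1,E)}$, where $\{0\}\neq E_1\subset E$, is \emph{left inner} if its values are isometries. It is \emph{right extremal} if, whenever $\Theta=\Theta_1\Delta$ with $\Theta_1$ left inner and $\Delta\in H^\infty_{B(E_1)}$ unitary-valued, the factor $\Delta$ is constant. A function $\Psi\in L^\infty_{B(E\oplus F)}$ is \emph{partial isometry-valued} if $\Psi(z)^*\Psi(z)=I_{E_0}\oplus 0$ for a nonzero closed subspace $E_0\subset E\oplus F$ that does not depend on $z$.

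Let $\Lambda^\infty_{E\oplus F}$ be the set of functions in $L^\infty_{B(E\oplus F)}$ whose second row is analytic. To each of them one attaches an operator on $H^2_{E\oplus F}$:
\[
\Psi=\begin{bmatrix}C&D\\A&B\end{bmatrix}\in\Lambda^\infty_{E\oplus F},
\qquad
W_\Psi=\begin{bmatrix}H_C^*&T_A^*\\H_D^*&T_B^*\end{bmatrix}.
\]
The main theorem of \cite{GuLuo} is the following.

\begin{theorem}[Gu and Luo]\label{thm1}
The invariant subspaces of $S_E\oplus S_F^*$ are exactly the subspaces
\[
N=\ker(W_\Psi)\cap(\Theta H^2_{E_1}\oplus H^2_F),
\]
where $\Psi\in\Lambda^\infty_{E\oplus F}$ is zero or partial isometry-valued, and $\Theta\in H^\infty_{B(E_1,E)}$ is either zero or both left inner and right extremal.
\end{theorem}

It has a dual form. Let $\Gamma^\infty_{E\oplus F}$ be the set of functions in $L^\infty_{B(E\oplus F)}$ whose first row is analytic, and put
\[
\Phi=\begin{bmatrix}A&B\\C&D\end{bmatrix}\in\Gamma^\infty_{E\oplus F},
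\qquad
V_\Phi=\begin{bmatrix}T_A&T_B\\H_C&H_D\end{bmatrix}.
\]
The range of $V_\Phi$ is denoted by $R(V_\Phi)$.

\begin{theorem}[Gu and Luo]\label{thm2}
The invariant subspaces of $S_E\oplus S_F^*$ are exactly the closed linear spans of $R(V_\Phi)$ and $\{0\}\oplus K_\Theta$, where $\Phi\in\Gamma^\infty_{E\oplus F}$ is zero or partial isometry-valued, $\Theta\in H^\infty_{B(F_1,F)}$ is either zero or both left inner and right extremal, and $K_\Theta=H^2_F\ominus\Theta H^2_{F_1}$.
\end{theorem}

We prove both theorems by showing that $\Theta=I$ always suffices.

\begin{theorem}\label{thm3}
For a closed subspace $N$ of $H^2_E\oplus H^2_F$, the following are equivalent.
\newline(i) $N$ is invariant under $S_E\oplus S_F^*$.
\newline(ii) $N=\ker(W_\Psi)$, where $\Psi\in\Lambda^\infty_{E\oplus F}$ is zero or partial isometry-valued.
\newline(iii) $N=\overline{R(V_\Phi)}$, where $\Phi\in\Gamma^\infty_{E\oplus F}$ is zero or partial isometry-valued.
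\end{theorem}

The proof in \cite{GuLuo}, which is the only earlier one we know for general $E$ and $F$, attaches to $N$ an invariant subspace $M$ of $B_E\oplus B_F$. The Helson--Lowdenslager theorem \cite{Helson} splits $M$ into a simply invariant part, which gives $\Psi$, and a doubly invariant part, which is described by a measurable range function. The Beurling--Lax--Halmos theorem then produces $\Theta$ from the second part, and a further pointwise argument shows that $\Theta$ is right extremal.

We keep the passage from $N$ to $M$, but we never describe the doubly invariant part. Instead we take its anti-analytic elements, reverse their sign on half of the circle, and remove the resulting subspace from $M$. The wandering vectors of what is left already determine $N$. Range functions, the two structure theorems just named, inner factors, and the division of invariant subspaces into two types all drop out of the argument.

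This modification of $M$ is the new step. The other ingredients are known, and we reprove them in a few lines. The passage to $M$, the reading of $\ker(W_\Psi)$ as an orthogonality condition, and the duality between (ii) and (iii) come from \cite[Theorems 3.4, 4.4 and 4.15]{GuLuo}. The wandering subspace argument is that of Halmos \cite{Halmos}. Our sign function is a symbol of an injective Hankel operator; such symbols were characterized by Abrahamse \cite{Abrahamse}. Gu and Luo used injective scalar Hankel operators to represent $N$ as a kernel when $\dim E=1$, and as the closure of a range when $\dim E<\infty$ and $\dim F=1$ \cite[Theorems 5.1 and 5.3]{GuLuo}.

The paper is arranged as follows. Section 2 identifies $\ker(W_\Psi)$, and Section 3 contains the wandering subspace lemma. Section 4 proves Theorem \ref{thm3} and deduces Theorems \ref{thm1} and \ref{thm2}. Section 5 records some consequences. Pointwise statements on $\mathbb{T}$ are meant almost everywhere, and results of \cite{GuLuo} are numbered as in the arXiv version.

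\section{Kernels of $W_\Psi$ as invariant subspaces of $S_E\oplus S_F^*$}

Let $\Jh=J\oplus I$ on $L^2_E\oplus L^2_F$. This self-adjoint unitary maps $H^2_{E\oplus F}$ onto $\overline{zH^2_E}\oplus H^2_F$. Since $J(zf)=\overline{z}Jf$, a check on each summand gives
\begin{equation}\label{adjoint}
\langle \Jh Xx,m\rangle=\langle \Jh x,zm\rangle,
\qquad x\in H^2_{E\oplus F},\quad m\in L^2_E\oplus H^2_F .
\end{equation}

\begin{lemma}\label{kernel}
If $\Psi\in\Lambda^\infty_{E\oplus F}$, then
\[
\ker(W_\Psi)=\{x\in H^2_{E\oplus F}:\Jh x\perp\Psi H^2_{E\oplus F}\},
\]
and this subspace is invariant under $X$.
\end{lemma}

\begin{proof}
For $h\in H^2_{E\oplus F}$, the definitions give
\[
W_\Psi^*h=\begin{bmatrix}H_C&H_D\\T_A&T_B\end{bmatrix}h=P\Jh[\Psi h].
\]
Hence $\langle W_\Psi x,h\rangle=\langle\Jh x,\Psi h\rangle$, which proves the formula. The space $\Psi H^2_{E\oplus F}$ lies in $L^2_E\oplus H^2_F$ and is invariant under multiplication by $z$. So the invariance of $\ker(W_\Psi)$ follows from (\ref{adjoint}).
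\end{proof}

\section{Wandering subspaces of $B_E\oplus B_F$}

Define $\eps=1$ on the upper half of $\mathbb{T}$ and $\eps=-1$ on the lower half. Multiplication by $\eps$ is unitary. For a closed subspace $L\subset L^2_{E\oplus F}$ with $zL\subset L$, put
\[
L_\infty=\bigcap_{n\geq0}z^nL .
\]
Then $zL_\infty=L_\infty$, so $L_\infty$ is invariant under multiplication by trigonometric polynomials. The Fej\'er means of $\eps$ converge to $\eps$ boundedly almost everywhere, and therefore
\begin{equation}\label{sign}
\eps L_\infty\subset L_\infty .
\end{equation}

\begin{lemma}\label{wandering}
For every such $L$ there is a function $\Psi\in L^\infty_{B(E\oplus F)}$, zero or partial isometry-valued, with $L=\Psi H^2_{E\oplus F}\oplus L_\infty$.
\end{lemma}

\begin{proof}
Let $\{w_j\}$ be an orthonormal basis of $L\ominus zL$. It is at most countable. For each $n\geq0$, $\{z^nw_j\}_j$ is an orthonormal basis of $z^nL\ominus z^{n+1}L$. Hence $\{z^nw_j\}_{n\geq0,\,j}$ is an orthonormal basis of $L\ominus L_\infty$; this is the Wold decomposition. If there are no $w_j$, take $\Psi=0$.

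Otherwise, this orthonormality says that the integrable function $\langle w_j(z),w_k(z)\rangle$ has the same Fourier coefficients as the constant $\delta_{jk}$. So $\{w_j(z)\}$ is an orthonormal set in $E\oplus F$ for almost every $z$. Fix one such point $z_0$, put $e_j=w_j(z_0)$, and define
\[
\Psi(z)e=\sum_j\langle e,e_j\rangle\,w_j(z),\qquad e\in E\oplus F .
\]
Then $\Psi(z)^*\Psi(z)$ is the projection onto the closed span $E_0$ of the $e_j$. Multiplication by $\Psi$ annihilates $H^2_{E_0^\perp}$ and carries the orthonormal basis $\{z^ne_j\}$ of $H^2_{E_0}$ to $\{z^nw_j\}$. Thus $\Psi H^2_{E\oplus F}=L\ominus L_\infty$.
\end{proof}

\section{Every invariant subspace is a kernel and the closure of a range}

We use one fact from function theory, the uniqueness theorem of F. and M. Riesz: a scalar $H^2$ function that vanishes on a set of positive measure is zero \cite[Theorem 2.2]{Duren}. Taking coordinates and complex conjugates, we see that the same holds in $\overline{zH^2_E}$.

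\medskip

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{kernel} shows that (ii) implies (i).

\smallskip
\textbf{(i) implies (ii).} Let $N$ be invariant under $X$, and set
\[
M=(L^2_E\oplus H^2_F)\ominus\Jh N .
\]
By (\ref{adjoint}), $zM\subset M$. Since $\bigcap_n z^nH^2_F=\{0\}$, we have $M_\infty\subset L^2_E\oplus\{0\}$. Hence
\[
G:=M_\infty\cap\Jh H^2_{E\oplus F}=M_\infty\cap\big(\overline{zH^2_E}\oplus\{0\}\big),
\]
and the last expression shows that $\overline{z}G\subset G$. By (\ref{sign}), $\eps G$ is a closed subspace of $M_\infty$, and it too is invariant under multiplication by $\overline{z}$. It follows that
\[
L:=M\ominus\eps G
\]
satisfies $zL\subset L$. Lemma \ref{wandering}, applied to $L$, gives a function $\Psi$, zero or partial isometry-valued, such that
\begin{equation}\label{three}
M=\Psi H^2_{E\oplus F}\oplus L_\infty\oplus\eps G .
\end{equation}
As $\Psi H^2_{E\oplus F}\subset M\subset L^2_E\oplus H^2_F$, the second row of $\Psi$ is analytic, that is, $\Psi\in\Lambda^\infty_{E\oplus F}$. As $\Jh N\perp M$, Lemma \ref{kernel} gives $N\subset\ker(W_\Psi)$.

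Now let $x\in\ker(W_\Psi)\ominus N$ and $y=\Jh x$. We must show that $y=0$. Since $x\perp N$, we have $y\in M$, and by Lemma \ref{kernel}, $y\perp\Psi H^2_{E\oplus F}$. So (\ref{three}) gives
\[
y=u+\eps v,\qquad u\in L_\infty,\quad v\in G .
\]
Both terms lie in $M_\infty$, so $y\in M_\infty\cap\Jh H^2_{E\oplus F}=G$. Thus $\eps y\in\eps G$, while $\eps u\in L_\infty$ by (\ref{sign}). The summands in (\ref{three}) are orthogonal, so
\[
\|u\|^2=\langle u,y\rangle=\langle\eps u,\eps y\rangle=0 .
\]
Therefore $y=\eps v$. The functions $y-v$ and $y+v$ belong to $G\subset\overline{zH^2_E}\oplus\{0\}$, and each vanishes on half of the circle. By the uniqueness theorem both are zero. Hence $y=0$, and $N=\ker(W_\Psi)$.

\smallskip
\textbf{(i) is equivalent to (iii).} Let $\sigma(e\oplus f)=f\oplus e$, acting on vectors and on functions. The map $\Phi\mapsto\Psi=\sigma\Phi\sigma^*$ is a bijection of $\Gamma^\infty_{E\oplus F}$ onto $\Lambda^\infty_{F\oplus E}$, and $\Phi$ is zero or partial isometry-valued exactly when $\Psi$ is. The definitions give $W_\Psi^*=\sigma V_\Phi\sigma^*$. Consequently
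\begin{equation}\label{flip}
N=\overline{R(V_\Phi)}\quad\Longleftrightarrow\quad\sigma(N^\perp)=\ker(W_\Psi).
\end{equation}
Also, $N$ is invariant under $S_E\oplus S_F^*$ exactly when $\sigma(N^\perp)$ is invariant under $S_F\oplus S_E^*$. It remains to apply the equivalence of (i) and (ii) with $E$ and $F$ interchanged.
\end{proof}

\medskip

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The subspaces $\ker(W_\Psi)$ and $\overline{R(V_\Phi)}$ are invariant by Theorem \ref{thm3}, and $\Theta H^2_{E_1}\oplus H^2_F$ and $\{0\}\oplus K_\Theta$ are clearly invariant. Intersections and closed spans of invariant subspaces are invariant.

Conversely, let $N$ be invariant. Take $\Psi$ and $\Phi$ from Theorem \ref{thm3}, with $\Theta=I_E$ in Theorem \ref{thm1} and $\Theta=I_F$ in Theorem \ref{thm2}. (If the space in question is $\{0\}$, this is $\Theta=0$.) The identity on a nonzero space is left inner. It is also right extremal: if $I=\Theta_1\Delta$ with $\Delta$ unitary-valued, then $\Delta$ and $\Delta^*=\Theta_1$ are both analytic, so $\Delta$ is constant.
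\end{proof}

\begin{remark}
\textup{If Lemma \ref{wandering} is applied to $M$ instead of $L$, the same reasoning gives $\ker(W_\Psi)=N\oplus\Jh G$. The surplus $\Jh G$ is what $\Theta$ removes in \cite{GuLuo}. For instance, let $E\neq\{0\}$ and $N=\{0\}\oplus H^2_F$. Then $M=L^2_E\oplus\{0\}$ has no nonzero wandering vectors, so it yields only $\Psi=0$. But $L=\eps H^2_E\oplus\{0\}$, and we obtain $N=\ker(H^*_{\eps I_E}\oplus0)$.}
\end{remark}

\section{Applications}

Gu and Luo asked whether every invariant subspace of $S_E\oplus S_F^*$ has the form $\ker(W_\Psi)$ \cite[Question 2.7]{GuLuo}. They also asked whether, for $\dim E<\infty$ and $1<\dim F<\infty$, every non-splitting invariant subspace has the form $\overline{R(V_\Phi)}$ \cite[Question 5.4]{GuLuo}. By Theorem \ref{thm3}, both answers are yes, for all invariant subspaces and with no restriction on the dimensions.

The case $F=\{0\}$ of Theorem \ref{thm3} reads as follows.

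\begin{corollary}
Every invariant subspace of $S_E$ equals $\ker(H_C^*)$ for some $C\in L^\infty_{B(E)}$ which is zero or partial isometry-valued.
\end{corollary}

This should be compared with work of Curto, Hwang and Lee \cite{CHL}. They represent every invariant subspace of $S_E$ as the kernel of the adjoint of a possibly unbounded Hankel operator, with a bounded symbol in the matrix case.

Finally, the closure in Theorem \ref{thm3}(iii) cannot be omitted when $F\neq\{0\}$. If $R(V_\Phi)$ were equal to $N=\{0\}\oplus H^2_F$, then $V_\Phi^*$ would be bounded below on $N$. However, $XV_\Phi=V_\Phi S_{E\oplus F}$, so for a unit vector $e\in F$,
\[
V_\Phi^*(0\oplus z^ne)=V_\Phi^*X^{*n}(0\oplus e)=S_{E\oplus F}^{*n}V_\Phi^*(0\oplus e)\longrightarrow0 .
\]

\bigskip

\noindent Mathematics Subject Classification (2020). 47A15, 47B35, 47B37.

\noindent Keywords. Invariant subspace, backward shift, wandering subspace, Hankel operator, Toeplitz operator.

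\end{document}
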